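# Models of collection without end extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paris and Kirby proved that every countable model of $\mathrm B\Sigma_n$, $n\ge2$, has a proper $\Sigma_n$-elementary end extension. Wilkie and Paris proved that every countable model of $\mathrm B\Sigma_1+\exp$ has a proper end extension satisfying $\mathrm I\Delta_0$. We show in ZFC that both theorems fail for uncountable models. They fail in every completion of $\mathrm B\Sigma_n+\exp+\neg\mathrm I\Sigma_n$, in every uncountable cardinality and in every uncountable cofinality. Both remain true for all models of countable cofinality. Under a subexponential non-collapse hypothesis on the polynomial hierarchy, we also construct a countable model of $\mathrm B\Sigma_1$ with no proper end extension satisfying $\mathrm I\Delta_0$.

## 1. Introduction

### Known results

By the MacDowell–Specker theorem, every model of PA, of any cardinality, has a proper elementary end extension. For fragments of PA, call a model $M\models\mathrm I\Delta_0$

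- **1-extendable** if it has a proper end extension satisfying $\mathrm I\Delta_0$;
- **$n$-extendable**, for $n\ge2$, if it has a proper $\Sigma_n$-elementary end extension.

The following is known.

1. Every $n$-extendable model satisfies $\mathrm B\Sigma_n$, and every *countable* model of $\mathrm B\Sigma_n+\exp$ is $n$-extendable. This is due to Paris and Kirby [PK] for $n\ge2$, where $\exp$ is redundant, and to Wilkie and Paris [WP] for $n=1$.
2. For $n\ge2$, every countable model of $\mathrm B\Sigma_n$ has a proper $\Sigma_n$-elementary end extension satisfying $\mathrm B\Sigma_{n-1}$ (Sun [Su]).
3. Every model of $\mathrm I\Sigma_n$, of any cardinality, is $n$-extendable. This is due to Clote [C] for $n\ge2$. For $n=1$, see [DP], building on [EW].

Clote set out to remove countability from (1), but his proof needed $\mathrm I\Sigma_n$; see [C] and the survey [Ko2, §4]. This left the following problem.

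> **Clote's problem.** Is every model of $\mathrm B\Sigma_n+\exp$ $n$-extendable?

A second problem, that of [WP], asks whether every *countable* model of $\mathrm B\Sigma_1$, without $\exp$, is 1-extendable. Wilkie and Paris obtained a negative answer assuming that $\mathrm I\Delta_0$ proves the collapse of the $\Delta_0$ hierarchy, an assumption generally expected to be false. For related conditional results, see [AKP, Kł].

### New results

We settle Clote's problem negatively for every $n$. A *class* of $M$ is a subset all of whose bounded initial parts are coded in $M$.

**Theorem 1.** *Let $n\ge1$ and $M_0\models\mathrm B\Sigma_n+\exp+\neg\mathrm I\Sigma_n$. Let $\lambda$ be a regular uncountable cardinal and let $\kappa\ge\lambda+|M_0|$. Then $M_0$ has an elementary extension $M$, of cardinality $\kappa$ and cofinality $\lambda$, such that:*

*(a) there are two disjoint $\Sigma_n$-definable subsets of $M$ that no class separates;*

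*(b) $M$ is not $n$-extendable. If $n\ge2$, it does not even have a proper $\Sigma_{n-1}$-elementary end extension satisfying $\mathrm I\Sigma_{n-2}$.*

Together with (1) and (3), this gives an exact classification.

**Corollary.** *Let $S$ be a complete extension of $\mathrm I\Delta_0+\exp$. Every model of $S$ is $n$-extendable if and only if $S\vdash\mathrm I\Sigma_n$.*

The restriction on $\lambda$ is sharp.

**Theorem 2.** *For $n\ge1$, every model of $\mathrm B\Sigma_n+\exp$ of countable cofinality is $n$-extendable.*

For the countable problem we obtain a negative answer from non-collapse. A *$\Sigma_k$-circuit* is a Boolean circuit with oracle gates for a fixed $\Sigma^p_k$-complete problem.

> **(H)** For every $k$ there are $L\in\mathrm{PH}$ and $\varepsilon>0$ such that, for all large $n$, no $\Sigma_k$-circuit of size $2^{n^\varepsilon}$ decides $L$ on $n$-bit inputs.

**Theorem 3.** *Assume (H). There is a countable model of $\mathrm B\Sigma_1+\Omega_1$, satisfying all true $\Pi_1$ sentences, that has no proper end extension satisfying $\mathrm I\Delta_0$.*

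Here $\Omega_1$ asserts that $x^{\log x}$ is total. Theorems 1 and 2 are unconditional. We do not settle the countable problem unconditionally.

### Method

The starting point is the isomorphism theorem of Fiori-Carones, Kołodziejczyk, Wong and Yokoyama [FKWY]. Its key idea is that, when collection holds and induction fails, the bounded type of a tuple along a short cofinal sequence is coded by a small number. These codes drive a back-and-forth argument. The idea has precursors in work of Kossak [Ko1] and Kaye [Ka].

We use it to show that a cofinal submodel is elementary as soon as it contains the small numbers and satisfies collection (Lemma 5). The new ingredient is a way to produce very thin submodels of this kind. We intersect Skolem hulls whose parameter sets grow while their search bounds shrink. Fodor's lemma then shows that a separating class would have a short description, which is impossible by diagonalization.

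Blocking end extensions by a shortage of classes is familiar from the work of Kaufmann [Kf] and Enayat on set theory. Pressing down is used in Schmerl's construction of rather classless models of PA [Sc].

## 2. Preliminaries

We write $x\in w$ if bit $x$ of $w$ is 1. Let $A$ be a new binary predicate, and put
$$T=\mathrm I\Delta_0(A)+\exp+\mathrm B\Sigma_1(A).$$
We use collection in the form
$$\forall z\,\exists y\le a\,\forall v\le z\ \theta\ \longrightarrow\ \exists y\le a\,\forall v\ \theta. \tag{$*$}$$
In $T$ this holds for $\theta\in\Pi_1(A)$. Its $\Delta_0(A)$ instances axiomatize collection.

Call $A$ a *scale* if it is the graph of a strictly increasing cofinal function $i\mapsto a_i$ whose domain $I$ is a proper cut. We need the following standard facts; see [HP] and [FKWY, §1].

- **(F1)** Every model of $\mathrm B\Sigma_n+\exp+\neg\mathrm I\Sigma_n$ has a $\Delta_n$-definable scale $A$ with which it satisfies $T$. Its $\Sigma_1(A)$-definable sets are $\Sigma_n$-definable.
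- **(F2)** In $T$, satisfaction for $\Delta_0(A)$ formulas is $\Delta_1(A)$-definable. So is full satisfaction in coded finite structures.
- **(F3)** (Chong–Mourad [CM].) In a model of $\mathrm B\Sigma_k+\exp$, $k\ge1$, any two disjoint bounded $\Sigma_k$-definable sets are separated by a coded set.
- **(F4)** $\mathrm I\Sigma_k$ is $\Pi_{k+2}$-axiomatizable. It proves induction for $\Delta_0(\Sigma_k)$, the closure of $\Sigma_k$ under connectives and bounded quantifiers.

## 3. Countable cofinality

The next lemma is a version of the arithmetized completeness theorem; compare [WP, EW].

**Lemma 4.** *Every $(M,A)\models T$ of countable cofinality has a proper end extension of the same cardinality satisfying $\mathrm I\Delta_0(A)$.*

*Proof.* Inside $M$, form the language with relations $=,<,\mathrm{Add},\mathrm{Mul},A$, constants $\underline m$ and $c_m$ for $m\in M$, and a Henkin constant $h_\varphi$ for each formula $\varphi(x)$ of the language. Impose the following constraints on a truth assignment to its sentences. Here $t$ ranges over constants.

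1. The assignment respects $\neg$ and $\wedge$, and gives $\exists x\,\varphi$ the value of $\varphi(h_\varphi)$. It makes $\varphi(t)\to(\varphi(h_\varphi)\wedge h_\varphi\le t)$ true.
2. It makes the equality axioms, the linear order axioms and the atomic diagram of $(M,A)$ true.
3. If it makes $t<\underline m$ true, it makes $t=\underline k$ true for some $k<m$.
4. For each $m$, it makes true $\underline m<c_0$, $c_m<c_{m+1}$, and the sentence "Add and Mul define functions from $[0,c_m]^2$ to $[0,c_{m+1}]$, and the axioms of $\mathrm{PA}^-$ hold for arguments $\le c_m$".

This is a $\Delta_1(A)$ list of $M$-finite constraints. Choose the coding so that the code of a constraint exceeds all sentences and indices occurring in it. Call a binary string $s\in M$ *acceptable* if, read as a truth assignment, it satisfies all constraints with code below its length.

There is an acceptable string of every length $\ell\in M$. To see this, put $d=\ell+2$ and use truth in the finite structure $[0,d^{2^{\ell+2}}]$. Interpret the relevant $c_m$ as $d^{2^m}$, and $h_\varphi$ as the least witness for $\varphi$, or 0 if there is none.

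Call $s$ *good* if it has acceptable extensions of all greater lengths. The empty string is good. By $(*)$, a good string has good extensions of every greater length. Following a cofinal $\omega$-sequence of lengths, we obtain an assignment $\Theta$ satisfying all the constraints.

Let $B$ be the structure of constants modulo $\Theta$-equality. By induction on standard formulas, truth in $B$ agrees with $\Theta$. Hence $B$ satisfies the least number principle for all formulas, and it has $(M,A)$ as a proper initial segment.

Let $K=\bigcup_{m\in\omega}[0,c_m]^B$. Then $K\models\mathrm{PA}^-$ is a proper end extension of $(M,A)$, and $|K|=|M|$. Every bounded $\Delta_0(A)$-definable subset of $K$ is definable in $B$, so $K\models\mathrm I\Delta_0(A)$. ∎

*Proof of Theorem 2.* For $n=1$, apply Lemma 4 with $A=\emptyset$.

Let $n\ge2$, and take a countable cofinal $M'\prec M$. By Sun's theorem, $M'$ has a proper $\Sigma_n$-elementary end extension $K'\models\mathrm B\Sigma_{n-1}$. By elementarity, $K'\models\exp$. Fix $c\in K'\setminus M'$.

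Let $(\Phi_p)$ be the usual enumeration of the partial $\Sigma_{n-1}$ functions. Call $p$ *total* if $\Phi_p$ is total; this is a $\Pi_n$ property. For each $b\in M'$, (F3) in $K'$ gives $w_b<2^b$ such that, for total $p<b$,
$$p\in w_b\iff K'\models\Phi_p(c)=0.$$
Note that $w_b\in M'$. For total $p<b$, define $Z_{p,b}$ to be $\Phi_p^{-1}(0)$ if $p\in w_b$, and its complement otherwise. The following hold in $M'$.

(i) Given finitely many $b_i\in M'$, the set $\bigcap_i Z_{p_i,b_i}$ is unbounded for all total $p_i<b_i$. Indeed, $c$ satisfies its definition in $K'$.

(ii) Given $b\in M'$, there is $b'\in M'$ with the following property. If $p<b$ is total and $\Phi_p$ has all values below $b$, then $\Phi_p^{-1}(v)=Z_{q,b'}$ for some $v<b$ and some total $q<b'$. Indeed, take $v=\Phi_p(c)$ and let $q$ be the canonical index of $x\mapsto|\Phi_p(x)-v|$. These indices are bounded in terms of $b$.

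For fixed $b_i,b,b'$, these are first-order statements with parameters in $M'$, so they hold in $M$. Consider in $M$ the sets $Z_{p,b}$, for $b\in M'$ and total $p<b$. Since $M'$ is cofinal, they generate an ultrafilter $\mathcal U$ on the $\Delta_{n-1}$-definable subsets of $M$. By (i), all members of $\mathcal U$ are unbounded. By (ii), every bounded total $\Sigma_{n-1}$ function is constant on a member of $\mathcal U$.

For any ultrafilter with these two properties, the total $\Sigma_{n-1}$ functions modulo $\mathcal U$ form a proper $\Sigma_n$-elementary end extension of $M$. This is the restricted ultrapower of [PK]; see [Su, §3], where no countability is used. ∎

## 4. An elementarity criterion

The following proof adapts the first-order step of the back-and-forth argument in [FKWY, Theorem 2.1].

**Lemma 5.** *Let $N\models T$, where $A$ is a scale with domain $I$. Let $M\models T$ be a $\Delta_0(A)$-elementary substructure of $N$. Suppose that $M$ contains every $a_i$, and contains a cut $C\supsetneq I$ of $N$ that is closed under exponentiation. Then $M\prec N$.*

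*Proof.* Let $\Delta$ be a finite set of $\Delta_0(A)$ formulas and let $b\in C$. Write $\bar r\sim_{\Delta,b}\bar s$ if
$$N\models\delta(a_i,\bar u,\bar r)\leftrightarrow\delta(a_i,\bar u,\bar s)\qquad\text{for all }\delta\in\Delta,\ i\in I,\ \bar u<b.$$

**Claim.** For each formula $\varphi(\bar x)$ there are $\Delta$ and $b$ with the following property. If $P,Q\in\{M,N\}$, $\bar r\in P$, $\bar s\in Q$ and $\bar r\sim_{\Delta,b}\bar s$, then $P\models\varphi(\bar r)$ if and only if $Q\models\varphi(\bar s)$.

The lemma follows by taking $P=M$, $Q=N$ and $\bar r=\bar s$.

We prove the claim by induction on $\varphi$. Atomic formulas and connectives are immediate. Suppose that $\Delta,b$ work for $\varphi(\bar x,y)$. With $\bar w=(w_\delta)_{\delta\in\Delta}$, let $E(v,b,\bar w,\bar x,y)$ be the bounded formula
$$\forall i\le v\,\Big(A(i,v)\to\bigwedge_{\delta\in\Delta}\forall\bar u<b\,\big(\delta(v,\bar u,\bar x,y)\leftrightarrow\langle i,\bar u\rangle\in w_\delta\big)\Big).$$
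Let $\eta(z,k,b,\bar w,\bar x)$ be the bounded formula
$$\exists a\le z\,\big(A(k,a)\wedge\exists y\le a\,\forall v\le z\ E(v,b,\bar w,\bar x,y)\big).$$
Choose $d\in C$ above $I$, above $b$, and above all the codes $\langle i,\bar u\rangle$ with $i\in I$ and $\bar u<b$. We show that $\{\eta\}$ and $2^d$ work for $\exists y\,\varphi$, with $(k,b,\bar w)$ in the role of $\bar u$.

Suppose that $\bar r\sim_{\{\eta\},2^d}\bar s$ and $P\models\varphi(\bar r,r)$. For every $z\in N$, bounded comprehension gives $\bar w<2^d$ with $\forall v\le z\,E(v,b,\bar w,\bar r,r)$. By $(*)$, a single $\bar w<2^d$ works for all $v\in N$. Its entries lie in $C$, and hence in $Q$.

Choose $k\in I$ with $r\le a_k$. For all $i\ge k$ in $I$ we have $\eta(a_i,k,b,\bar w,\bar r)$, and therefore $\eta(a_i,k,b,\bar w,\bar s)$. The latter statements are bounded, so they hold in $Q$. The $a_i$ are cofinal in $Q$, so $(*)$ in $Q$ gives $s\in Q$ with
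$$Q\models\forall v\,E(v,b,\bar w,\bar s,s).$$
Taking $v=a_i$ and using $\Delta_0(A)$-elementarity, we obtain $(\bar r,r)\sim_{\Delta,b}(\bar s,s)$. Thus $Q\models\varphi(\bar s,s)$. The converse direction is symmetric. ∎

## 5. Proof of Theorem 1

Expand $M_0$ by a scale $A$ as in (F1).

### Step 1. An ambient model

Take $N_0\succ(M_0,A)$ of cardinality $\kappa$ and countable cofinality. For example, take the union of an elementary $\omega$-chain in which each model is bounded in the next. By Lemma 4, $N_0$ has a proper end extension $K_0\models\mathrm I\Delta_0(A)$ of cardinality $\kappa$.

Fix $c\in K_0\setminus N_0$. Let $a_j$ denote the least $x\le c$ with $A(j,x)$, if there is one. This extends the scale. By overspill, there is $e\in N_0$ above the domain of the scale such that $j\mapsto a_j$ is defined and strictly increasing on $[0,e]$.

Regard $(K_0,N_0)$ as a structure with a predicate for $N_0$. Build a continuous elementary chain $(K_\gamma,N_\gamma)_{\gamma<\lambda}$ of structures of cardinality $\kappa$. Let $I_\gamma$ be the domain of the scale of $N_\gamma$. Since $I_\gamma$ has no maximum and its complement has no minimum, compactness lets us arrange that there are

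- $i_\gamma\in I_{\gamma+1}$ above all of $I_\gamma$, and
- $j_\gamma\in N_{\gamma+1}\setminus I_{\gamma+1}$ below all of $N_\gamma\setminus I_\gamma$.

Let $(K,N)$ be the union of the chain, and let $I$ be the domain of the scale of $N$. Put
$$b_\gamma=a_{i_\gamma},\qquad u_\gamma=a_{j_\gamma}.$$
Then $K\models\mathrm I\Delta_0(A)$ is an end extension of $N\succ N_0$. The $b_\gamma$ increase and are cofinal in $N$, and $b_0$ is above $N_0$. The $j_\gamma$ decrease, lie below $e$, and are coinitial in $N\setminus I$. The $u_\gamma$ decrease and lie above $N$.

### Step 2. The model $M$

A *basic function* is a function of the form
$$f(\bar x)=\text{the least }y\le s(\bar x)\text{ such that }\theta(\bar x,y),\text{ or }0\text{ if there is none},$$
where $s$ is a term and $\theta\in\Delta_0(A)$, both without parameters. There are countably many. On $K$ they are exactly the total term-bounded functions with a parameter-free $\Delta_0(A)$ graph, so they are closed under composition.

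For each nonzero limit ordinal $\delta<\lambda$, put
$$H_\delta=\{f^K(\bar p,u_\delta): f\text{ is basic and }\bar p<b_\gamma\text{ for some }\gamma<\delta\}.$$
Define
$$M=N\cap\bigcap_\delta H_\delta .$$

Each $H_\delta$ is closed under basic functions. Moreover, for every $\beta<\lambda$,
$$\beta<\delta\ \Rightarrow\ [0,b_\beta)\subseteq H_\delta,\qquad\qquad \beta\ge\delta\ \Rightarrow\ u_\beta\in H_\delta. \tag{1}$$
The second implication holds because $j_\beta<b_0$ and $u_\beta$ is the least $x\le u_\delta$ with $A(j_\beta,x)$. By the first, $N_0\subseteq[0,b_0)\subseteq M$.

### Step 3. $M$ is elementary in $N$

Let $\bar p\in M$ and $\theta\in\Delta_0(A)$, and suppose that $N\models\exists y\,\theta(\bar p,y)$. For every $\delta$, the least witness is also the least witness $\le u_\delta$ in $K$. So it lies in $M$.

It follows that $M$ is a $\Sigma_1(A)$-elementary substructure of $N$. Hence $M\models\mathrm I\Delta_0(A)+\exp$. Since $I\subseteq M$, the model $M$ contains $a_i$ for every $i\in I$.

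We next verify $(*)$ in $M$. Let $a,\bar p\in M$ and $\theta\in\Delta_0(A)$, and suppose that
$$M\models\forall z\,\exists y\le a\,\forall v\le z\ \theta(y,v,\bar p).$$
Then $K\models\exists y\le a\,\forall v\le a_j\,\theta$ for all $j\in I$. By overspill, this also holds for some $j\le e$ above $I$. So we can choose $\beta<\lambda$ such that $a<b_\beta$ and
$$K\models\exists y\le a\,\forall v\le u_\beta\ \theta(y,v,\bar p).$$
Let $y^*$ be the least such $y$. We use (1) to check that $y^*$ lies in every $H_\delta$.

- If $\delta>\beta$, this holds because $y^*<b_\beta$.
- If $\delta\le\beta$, it holds because $y^*$ is the value of a basic function at $a,\bar p,u_\beta\in H_\delta$.

Thus $y^*\in M$. Since $u_\beta$ is above $M$, we get $M\models\forall v\,\theta(y^*,v,\bar p)$. This proves $M\models T$.

Now apply Lemma 5, with $C$ the downward closure of $N_0$ in $N$. We obtain $M\prec N$, and therefore $(M_0,A)\prec M$. Since $N_0\subseteq M\subseteq N$ and every $b_\gamma$ is in $M$, the model $M$ has cardinality $\kappa$ and cofinality $\lambda$.

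### Step 4. Two inseparable sets

Using (F2), define a partial $\Sigma_1(A)$ function $D$ with values in $\{0,1\}$ as follows. Suppose that $q=\langle\ulcorner f\urcorner,\bar p,j\rangle$, where $\ulcorner f\urcorner$ codes a possibly nonstandard basic function of the right arity and $j\in I$. Put
$$D(q)=1-\big(\text{bit }q\text{ of }f(\bar p,a_j)\big).$$
In $M$, the sets $D_0=D^{-1}(0)$ and $D_1=D^{-1}(1)$ are disjoint and $\Sigma_n$-definable.

Suppose that $X$ is a class of $M$ with $D_1\subseteq X$ and $X\cap D_0=\emptyset$. For each nonzero limit $\delta<\lambda$, let $t_\delta\in M$ code $X\cap[0,b_\delta)$. Since $t_\delta\in H_\delta$, we can write
$$t_\delta=f_\delta(\bar p_\delta,u_\delta),\qquad\text{where }\bar p_\delta<b_{\gamma(\delta)}\text{ and }\gamma(\delta)<\delta.$$
There are only countably many basic functions. So, by Fodor's lemma, there is an unbounded $S\subseteq\lambda$ on which $f_\delta=f$ and $\gamma(\delta)=\gamma$ are constant.

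Choose $\ell\in M$ above all codes $\langle\ulcorner f\urcorner,\bar p,j\rangle$ in $N$ with $\bar p<b_\gamma$ and $j\le e$. Let $\sigma\in M$ code $X\cap[0,\ell)$. The statement
$$\text{for all }q<\ell,\text{ if }D(q)\text{ is defined, then bit }q\text{ of }\sigma\text{ equals }D(q) \tag{2}$$
holds in $M$. By Step 3, it holds in $N$.

Consider the set
$$W=\{j\le e: K\models\exists\bar p<b_\gamma\ \ f(\bar p,a_j)\equiv\sigma \pmod{2^\ell}\}.$$
It is $\Delta_0(A)$-definable in $K$. It contains $j_\delta$ whenever $\delta\in S$ and $b_\delta\ge\ell$, because then $t_\delta\equiv\sigma\pmod{2^\ell}$. These $j_\delta$ are coinitial in $N\setminus I$. Therefore the least element $j$ of $W$ belongs to $I$.

Take $\bar p<b_\gamma$ witnessing $j\in W$, and put $q=\langle\ulcorner f\urcorner,\bar p,j\rangle<\ell$. Since $a_j\in N$, the value $f(\bar p,a_j)$ is the same in $N$ and in $K$. So $D(q)$ is defined in $N$, and
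$$\text{bit }q\text{ of }\sigma=\text{bit }q\text{ of }f(\bar p,a_j)=1-D(q).$$
This contradicts (2), and proves (a).

### Step 5. There is no end extension

Put $m=\max(n-2,0)$. Suppose that $M^+\models\mathrm I\Sigma_m$ is a proper $\Sigma_{n-1}$-elementary end extension of $M$ in the language of arithmetic. By (F4), any witness to $n$-extendability would be such an extension. Fix $c'\in M^+\setminus M$.

For $k=0,1$, let $\exists y\,\theta_k(q,y)$ define $D_k$ in $M$, with $\theta_k\in\Pi_{n-1}$. If $n=1$, put $\theta_k^*=\theta_k$. If $n\ge2$, write $\theta_k$ as $\forall z\,\psi_k$ with $\psi_k\in\Sigma_{n-2}$, and put $\theta_k^*=\forall z<c'\,\psi_k$. In both cases $\theta^*_k$ is $\Delta_0(\Sigma_m)$. By elementarity, on arguments from $M$ it holds in $M^+$ exactly when $\theta_k$ holds in $M$.

Let
$$X=\{q\in M: M^+\models\exists y<c'\,(\theta_1^*(q,y)\wedge\forall y'\le y\,\neg\theta_0^*(q,y'))\}.$$
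Then $D_1\subseteq X$. If $q\in D_0$, then any $y$ satisfying $\theta_1^*(q,y)$ lies above $M$, and hence above a witness for $\theta_0^*$. So $q\notin X$.

For $\ell\in M$, (F4) shows that $X\cap[0,\ell)$ is coded in $M^+$ by a number below $2^\ell$. That number lies in $M$. Thus $X$ is a separating class, contrary to (a). ∎

**Remark.** For $n=1$, the usual $\Delta_1$ tree of approximate separators of $D_0$ and $D_1$ is infinite. By (a), it has no infinite path, even externally. This also gives a negative answer to the question in [FKWY, §3] on the existence of paths in arbitrary models of $\mathrm{RCA}_0^*$.

## 6. Proof of Theorem 3

We build a model $M$ in which certain bounded types are not coded, although every proper end extension would code one of them by a number in $M$.

Say that $w$ *codes the type of* $y$ if $\ulcorner\varphi\urcorner\in w\leftrightarrow\varphi(y)$ holds for every standard $\Delta_0$ formula $\varphi(x)$. We identify binary strings with numbers by prefixing a 1. We use two classical results.

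- **(F5)** (Wrathall [W].) Every language in the linear time hierarchy is $\Delta_0$-definable.
- **(F6)** (Lessan; Paris–Dimitracopoulos; see [HP, §V.5].) There is a $\Delta_0$ formula $\mathrm{Sat}$ such that for every $\Delta_0$ formula $\varphi(x)$ there is $k\in\omega$ with
$$\mathrm I\Delta_0\vdash z\ge2^{(x+2)^k}\to\big(\varphi(x)\leftrightarrow\mathrm{Sat}(\ulcorner\varphi\urcorner,x,z)\big).$$

### Hard distributions

The next lemma combines the minimax argument of Nisan (see [I]) with the idea of Beigel's nonspeedup theorem (see [ABG]). For a tuple $\bar x$ of strings, $L(\bar x)$ denotes the vector of membership bits.

**Lemma 6.** *Assume (H). For all $k$ and all rational $\eta\in(0,1)$, there are a language $L$ in the linear time hierarchy, $R\in\omega$ and a rational $\varepsilon>0$ with the following property. For all large $n$, there is a rational probability distribution on $R$-tuples $\bar x$ of $n$-bit strings under which every $\Sigma_k$-circuit of size $2^{n^\varepsilon}$ computes $L(\bar x)$ with probability less than $\eta$.*

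*Proof.* Put $R=\lceil2/\eta\rceil$. By (H), choose $L$ and $\varepsilon$ so that $L$ has no $\Sigma_{k+R}$-circuits of size $2^{n^{2\varepsilon}}$ for large $n$. We may take $L$ in the linear time hierarchy. To do so, replace it by the set of $x$ whose prefix of length $\lfloor|x|^{1/d}\rfloor$ lies in $L$, for a suitable $d$, and decrease $\varepsilon$.

Suppose that there is no such distribution for some large $n$. By the minimax theorem, some distribution on circuits computes $L(\bar x)$ with probability at least $\eta$ for every $\bar x$. By the Chernoff and union bounds, there is a sample of $O(n)$ circuits of which, for every $\bar x$, at least an $\eta/2$ fraction is correct. List the answers that receive at least this fraction of the votes. This gives a $\Sigma_k$-circuit of size $2^{O(n^\varepsilon)}$ that, on each $R$-tuple, lists at most $R$ vectors including the correct one.

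Now suppose that a $\Sigma_j$-circuit lists at most $r$ vectors on each $r$-tuple, including the correct one. If $r=1$, it decides $L$. If $r>1$, there are two cases.

- For some $(r-1)$-tuple $\bar x$ and every $z$, distinct vectors listed for $(\bar x,z)$ differ in their first $r-1$ coordinates. Hardwiring $\bar x$ and $L(\bar x)$ then gives a circuit deciding $L(z)$.
- For every $\bar x$, there is $z$ such that two distinct listed vectors agree in their first $r-1$ coordinates. A $\Sigma_{j+1}$-circuit can find such a $z$ by prefix search and delete the last coordinates. It then lists at most $r-1$ vectors including $L(\bar x)$.

Each step increases the size polynomially. After at most $R$ steps, we obtain a $\Sigma_{k+R}$-circuit of size $2^{O(n^\varepsilon)}$ deciding $L$. For large $n$ this is a contradiction. ∎

### Types whose codes can be omitted

Let $U$ be an $\aleph_1$-saturated model of true arithmetic, and let $\nu\in U$ be nonstandard. For $m\in\omega$, put
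$$n_m=2^{2^{\nu-m}},\qquad z_m=2^{2^{n_m}},$$
so that $n_m=n_{m+1}^2$. Let
$$J=\{x\in U: x<z_m\text{ for all }m\in\omega\}.$$
This is a proper cut, closed under $x^{\log x}$, and it contains all strings of length $n_0$. It therefore satisfies $\mathrm B\Sigma_1+\Omega_1$ and all true $\Pi_1$ sentences.

**Lemma 7.** *Assume (H). There are strings $y_m$ of length $n_m$, for $m\in\omega$, with the following property. Let $m\in\omega$, and let $\pi(w,\bar x)$ be a $\Pi_1$ formula, with parameters among the $y_i$, that is satisfiable in $J$. Then $\pi$ has a solution in $J$ in which $w$ does not code the type of $y_m$.*

*Proof.* For a $\Delta_0$ formula $\theta(c,v,\bar y)$, where $\bar y=(y_0,\dots,y_p)$, define $G_\theta(z,\bar y)$ as follows. Find the least $c<z$ such that $\forall v<z\,\theta(c,v,\bar y)$, and output its first coordinate under pairing. Output 0 if there is no such $c$. This function is computable in polynomial time with a $\Sigma^p_{k(\theta)}$ oracle, for some $k(\theta)\in\omega$.

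Enumerate all pairs $(m,\theta)$ as $(m_r,\theta_r)_{r\in\omega}$. Apply Lemma 6 to $k(\theta_r)$ and $\eta_r=2^{-r-2}$, obtaining $L_r,R_r,\varepsilon_r$. Its conclusion is arithmetical, so it holds in $U$. Let $\mu_r\in U$ be the resulting distribution for the length $n_{m_r+1}$.

View a string of length $n_m$ as $n_{m+1}$ blocks of length $n_{m+1}$. Assign to each $r$ a set of $R_r$ blocks of $y_{m_r}$ with standard indices, using disjoint sets for different $r$. By saturation, there is a $U$-coded probability distribution on sequences $(y_m)_{m<\nu}$, with $y_m$ of length $2^{2^{\nu-m}}$, such that the following holds for each standard $r$: the blocks assigned to $r$ have joint distribution $\mu_r$ and are independent of all the other bits.

By (F5), for each block assigned to $r$, the assertion that it belongs to $L_r$ has the form $\varphi_{r,i}(y_{m_r})$ for a standard $\Delta_0$ formula $\varphi_{r,i}$. For $j\in\omega$, let $E_{r,j}$ be the event
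$$\bigwedge_{i<R_r}\Big(\ulcorner\varphi_{r,i}\urcorner\in G_{\theta_r}(z_j,\bar y)\leftrightarrow\varphi_{r,i}(y_{m_r})\Big).$$

Fix all bits outside the blocks assigned to $r$. The input $(z_j,\bar y)$ has length $O(2^{n_j})$. So the $R_r$ relevant bits of $G_{\theta_r}(z_j,\bar y)$ are computed from the assigned blocks by a $\Sigma_{k(\theta_r)}$-circuit of size $2^{O(n_j)}$, with a standard implied constant. For all large standard $j$, this size is below $2^{(n_{m_r+1})^{\varepsilon_r}}$. Hence $\Pr(E_{r,j})<\eta_r$ for all large $j$.

By $\aleph_1$-saturation, the standard part of $\Pr$ extends to a countably additive measure, the Loeb measure. In this measure, the event that $E_{r,j}$ holds for all large $j$ has measure at most $\eta_r$. Since $\sum_r\eta_r<1$, we can choose $(y_m)$ outside all these events. Thus:
$$\text{for all }m,\theta,\text{ there are infinitely many }j\text{ such that }G_\theta(z_j,\bar y)\text{ does not code the type of }y_m. \tag{3}$$

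Now write $\pi(w,\bar x)$ as $\forall v\,\theta(\langle w,\bar x\rangle,v,\bar y)$, using a bijective pairing function. Let $c_0\in J$ code a solution. If $\theta(c_0,v,\bar y)$ fails for some $v\in U$, then the least such $v$ lies outside $J$, so it is at least some $z_j$. In either case, $\forall v<z_j\,\theta(c_0,v,\bar y)$ holds for all large $j$.

For these $j$, the least $c$ satisfying $\forall v<z_j\,\theta(c,v,\bar y)$ is at most $c_0$. It therefore codes a solution of $\pi$ in $J$, and its first coordinate is $G_\theta(z_j,\bar y)$. The lemma follows from (3). ∎

### The model

Add constants for the $y_m$, and countably many new constants. A *condition* is a finite set of $\Pi_1$ sentences that is true in $J$ under some interpretation of the new constants. Build an increasing sequence of conditions meeting the following countably many requirements. Here $t$ ranges over constants, $\psi$ ranges over $\Delta_0$ formulas with constants, and $c$ is a fresh constant each time.

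1. Add $\psi(c)$ or $\forall x\,\neg\psi(x)$.
2. Add $\forall x<t\,\exists y<c\,\psi(x,y)$ or $c<t\wedge\forall y\,\neg\psi(c,y)$.
3. Add $c=2^{2^t}$, or add $t\ge n_m$ for some $m$. Here $n_m$ is expressed as the length of $y_m$.
4. For each $m$, add $\ulcorner\varphi\urcorner\in t\leftrightarrow\neg\varphi(y_m)$ for some $\Delta_0$ formula $\varphi(x)$.

Every condition can be extended to meet any one requirement. This is clear for the first. For the second, use $J\models\mathrm B\Sigma_1$. For the third, note that if $t<n_m$ for all $m$, then $2^{2^t}\in J$. For the fourth, use Lemma 7.

By compactness, the union of the conditions has a model $J'$ that also satisfies $\mathrm{Th}(J,(y_m)_{m\in\omega})$. Let $M\subseteq J'$ consist of the values of the constants. By requirement 1, $M\prec_{\Sigma_1}J'$. So $M$ satisfies all the conditions, $\mathrm I\Delta_0+\Omega_1$, and all true $\Pi_1$ sentences. Also, $2^{2^{n_0}}$ does not exist in $M$. By requirement 2, $M\models\mathrm B\Sigma_1$. By requirement 4, no element of $M$ codes the type of any $y_m$.

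Suppose that $K\models\mathrm I\Delta_0$ is a proper end extension of $M$, and fix $c\in K\setminus M$. Let $t\le n_0$ be greatest such that $2^{2^t}\le c$. Then $t\in M$. If $2^{2^t}$ were in $M$, then we would have $t<n_0$, and its square $2^{2^{t+1}}$ would also be in $M$, contradicting maximality. So, by requirement 3, $t\ge n_m$ for some $m$. Hence $z=2^{2^{n_m}}$ exists in $K$.

For every standard $k$, we have $(y_{m+1}+2)^k\le2^{n_m}$. By $\mathrm I\Delta_0$ in $K$, some $w<2^{n_m}$ codes the set
$$\{i<n_m: K\models\mathrm{Sat}(i,y_{m+1},z)\}.$$
By (F6), $w$ codes the type of $y_{m+1}$. But $w<y_m$, so $w\in M$. This contradicts requirement 4. ∎
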